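\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\sign{\operatorname{sign}}
\def\lk{\operatorname{lk}}

\begin{document}

\title[Arbitrarily many knots with the same rational surgery]{From RBG links to arbitrarily many knots with the same rational surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each rational number $r$, Hayden, Piccirillo and Wakelin found two knots in $S^3$ with the same $r$-surgery. We show that for no slope is the number of such knots bounded, and that no nonzero surgery detects sliceness. For every $r\neq0$ we construct a hyperbolic slice knot sharing its $r$-surgery with any prescribed number of hyperbolic knots that are linearly independent in the topological concordance group. We also show that any finite set of nonzero slopes is non-characterizing for some hyperbolic knot in each concordance class. The main tool is a version of the RBG construction with any number of colors.
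\end{abstract}

\maketitle

\section{Introduction}

In 1978, Gordon \cite{Gordon} conjectured that the function $K\mapsto S^3_r(K)$, from knots to oriented $3$-manifolds, fails to be injective for every rational number $r$. Examples with $r=\pm1$ had been found by Lickorish \cite{Lickorish}. Brakes \cite{Brakes} gave examples for further slopes, and Kawauchi \cite{Kawauchi96} used his theory of imitations to treat all $r=p/q$ with $p\equiv1\pmod q$, obtaining arbitrarily large families of hyperbolic knots. The conjecture was proved in 2025 by Hayden, Piccirillo and Wakelin \cite{HPW}, who constructed a pair of knots for each remaining slope and distinguished them by the HOMFLYPT polynomial.

Much more is known when $r$ is an integer. Infinitely many knots can have the same $r$-surgery, by work of Osoinach \cite{Osoinach} for $r=0$ and of Abe, Jong, Luecke and Osoinach \cite{AJLO} in general. Yasui \cite{Yasui} disproved the Akbulut--Kirby conjecture that knots with the same $0$-surgery are concordant; see also \cite{MillerPiccirillo}. Kegel and Motegi \cite{KegelMotegi} recently constructed, for each integer $r\neq0$, knots with the same $r$-trace that are not topologically concordant. For a general rational slope, the corresponding questions have to our knowledge remained open.

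\begin{question}\label{q:main}
Fix a rational number $r$.
\begin{enumerate}
\item Is there a bound on the number of knots that can have the same $r$-surgery? Is there one for hyperbolic knots?
\item If $r\neq0$, does $S^3_r(K)$ determine the concordance class of $K$, or at least whether $K$ is slice?
\end{enumerate}
\end{question}

The goal of this paper is to answer both parts in the negative, for every slope.

\begin{theorem}\label{thm:main}
Let $r$ be a nonzero rational number, and let $N$ and $g$ be positive integers. There are hyperbolic knots $K_0,\dots,K_N$ whose $r$-surgeries are all the same hyperbolic $3$-manifold, such that
\begin{itemize}
\item $K_0$ is slice;
\item $K_1,\dots,K_N$ are linearly independent in the topological concordance group, and each has topological slice genus at least $g$.
\end{itemize}
\end{theorem}

The case $r=0$ of Question~\ref{q:main}(1) is settled by Osoinach's hyperbolic examples.

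Our starting point is the RBG construction of Piccirillo \cite{Piccirillo} and Manolescu--Piccirillo \cite{MP}, which also underlies \cite{HPW}. An RBG link is a framed link $R\cup B\cup G$ for which surgery on $R\cup B$ and surgery on $R\cup G$ both give $S^3$. Surgery on the whole link is then surgery on a knot in two ways. The construction is flexible because neither cancellation sees how $B$ and $G$ are tangled with each other. To allow more colors and several slopes, we work with exteriors.

\begin{definition}\label{def:system}
Let $E$ be a compact connected oriented $3$-manifold bounded by tori $T_0,\dots,T_N$. Suppose we are given oriented slopes $m_j\subset T_j$ for $0\le j\le N$, and slopes $\rho_j\subset T_0$ and $\gamma_j\subset T_j$ for $1\le j\le N$. Form
\begin{itemize}
\item $E_0$, by filling $T_k$ along $\gamma_k$ for all $k\ge1$;
\item $E_j$ for $j\geq1$, by filling $T_0$ along $\rho_j$, and $T_k$ along $\gamma_k$ for all $k\neq0,j$.
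\end{itemize}
We call $E$ an \emph{RBG system of type $(r_1,\dots,r_N)$} if each $E_j$ is the exterior of a knot $K_j\subset S^3$ with meridian $m_j$, and if for $j\ge1$ the curves $\rho_j$ and $\gamma_j$ have slope $r_j$ on $K_0$ and $K_j$, respectively.
\end{definition}

In such a system $S^3_{r_j}(K_0)\cong S^3_{r_j}(K_j)$ for all $j\ge1$. We begin with a system in which all the knots are equal, and change it by surgeries that cancel as soon as any one of the $m_j$ is filled. These surgeries let us control the Levine--Tristram signatures $\sigma_\omega$ of the knots one knot at a time. The outcome is the following more general statement.

\begin{theorem}\label{thm:general}
Let $J$ be a knot, and let $r_1,\dots,r_N$ be nonzero rational numbers, not necessarily distinct. There are hyperbolic knots $K_0,\dots,K_N$ such that $K_0$ is concordant to $J$ and
\[
S^3_{r_j}(K_0)\cong S^3_{r_j}(K_j)\qquad(1\le j\le N),
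\]
all these manifolds being hyperbolic. In addition, we can arrange either one of the following.
\begin{enumerate}
\item[(a)] Given a finite set $\Omega$ of transcendental points on the upper unit semicircle and functions $n_1,\dots,n_N\colon\Omega\to2\Z$, we have $\sigma_\omega(K_j)=n_j(\omega)$ for all $\omega\in\Omega$ and $j\ge1$.
\item[(b)] All the $K_j$ are concordant to $J$, and their Alexander polynomials have distinct degrees.
\end{enumerate}
\end{theorem}

A slope $r$ is \emph{characterizing} for $K$ if no other knot has the same $r$-surgery. For a fixed knot, all slopes with large enough denominator are characterizing \cite{Lackenby,McCoy,Sorya}, although there are knots with no characterizing integer slope \cite{BakerMotegi}. Part (b) shows that non-characterizing slopes can be placed anywhere we like.

\begin{corollary}\label{cor:nonchar}
Let $S$ be a finite set of nonzero rational numbers. Every concordance class contains a hyperbolic knot for which no slope in $S$ is characterizing.
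\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} is false for $r=0$, because the $0$-surgery determines the signatures. Also, its finite families cannot in general be made infinite. When the denominator of $r$ is large, the core of $r$-surgery on a hyperbolic knot is a geodesic of bounded length \cite{HK,Lackenby}, and a closed hyperbolic manifold contains only finitely many such geodesics. We do not determine the exact number of knots that yield the manifolds constructed here.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:linking} reviews equivariant linking numbers. In Section~\ref{sec:systems} we build an RBG system of each type. In Section~\ref{sec:brunnian} we modify it so as to prescribe signatures and Alexander polynomials. In Section~\ref{sec:hyperbolic} we make the examples hyperbolic and prove the theorems. Section~\ref{sec:other} compares our method with earlier ones.

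\subsection{Conventions}
Manifolds are smooth and oriented, and $\cong$ denotes an orientation preserving diffeomorphism. Sliceness and concordance are smooth unless we say otherwise. We write $M(s)$ for the Dehn filling of $M$ along a slope $s$, leaving any other boundary components open, and $\nu(\cdot)$ for a tubular neighborhood. The symbol $\doteq$ means equality up to a unit of $\Z[t^{\pm1}]$.

\section{Equivariant linking numbers}\label{sec:linking}

The material in this section is classical, going back to Levine \cite{Levine} and Rolfsen \cite{Rolfsen}.

Let $M$ be a compact connected $3$-manifold. We write $H_1(M)$ multiplicatively inside the group ring $\Z[H_1(M)]$, which has the involution $\bar g=g^{-1}$. Call an oriented, integer framed link $L\subset M$ \emph{null} if each component $L_a$ is null-homotopic. Choose lifts $\tilde L_a$ to the universal abelian cover. They are null-homologous closed curves, so we can define
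\[
\lambda(L_a,L_b)=\sum_{g\in H_1(M)}\lk(\tilde L_a,g\tilde L_b)\,g,
\]
using the framing when $a=b$ and $g=1$. We need four standard properties.

\begin{enumerate}
\item[(L1)] The matrix $\lambda$ is Hermitian, and its augmentation is the ordinary linking matrix.
\item[(L2)] $\lambda(L_a,L_b)$ is the equivariant intersection number of a null-homotopy of $L_a$ with a pushoff of $L_b$. Hence $\lambda$ is natural under inclusions $M\subset M'$.
\item[(L3)] Suppose a crossing change passes $\tilde L_a$ through $g\tilde L_b$, and we keep the ordinary framing numbers fixed. Then $\lambda(L_a,L_b)$ changes by $\pm g$ if $a\neq b$, and by $\pm(g+g^{-1}-2)$ if $a=b$. Apart from its conjugate, no other entry changes.
\item[(L4)] If the ordinary linking matrix is unimodular, surgery on $L$ changes neither $H_1(M)$ nor the map to it from $H_1(\del M)$.
\end{enumerate}

Let $\omega\in S^1$ be transcendental, so that it is not a root of any Alexander polynomial. Then $\sigma_\omega$ is a homomorphism from the topological concordance group to $2\Z$, and $|\sigma_\omega|/2$ is a lower bound for the topological slice genus. Moreover, if $V$ is a compact $4$-manifold with boundary $S^3_0(K)$ over which the map to $\Z$ extends, then $\sigma_\omega(K)$ is the $\omega$-twisted signature of $V$ minus its ordinary signature. See \cite{Powell} for these facts.

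\begin{lemma}\label{lem:surgery}
Let $L$ be a null link in the exterior of a knot $K$, with equivariant linking matrix $A(t)$ satisfying $\det A(1)=\pm1$. Suppose surgery on $L$ produces the exterior of a knot $K'$ with the same meridian. Then
\[
\Delta_{K'}\doteq\Delta_K\cdot\det A,\qquad
\sigma_\omega(K')=\sigma_\omega(K)+\sign A(\omega)-\sign A(1)
\]
for every transcendental $\omega\in S^1$.
\end{lemma}

\begin{proof}
By (L4) the longitudes agree. The trace of the surgery is therefore a cobordism $W$ from $Z=S^3_0(K)$ to $Z'=S^3_0(K')$. It is homotopy equivalent to the wedge of $Z$ with one $2$-sphere for each component of $L$, and the equivariant intersection form on these spheres is $A$. Novikov additivity gives the signature formula.

With $\Z[t^{\pm1}]$ coefficients, $H_1(W)=H_1(Z)$, and $H_2(W,Z')$ is free on the cocores. The map $H_2(W)\to H_2(W,Z')$ is given by $A$ on the spheres. It vanishes on $H_2(Z)$, because the lifts of $L$ are null-homologous. The sequence of the pair thus becomes
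\[
0\to\operatorname{coker}A\to H_1(Z';\Z[t^{\pm1}])\to H_1(Z;\Z[t^{\pm1}])\to0,
\]
and we take orders.
\end{proof}

\section{An RBG construction with many colors}\label{sec:systems}

\subsection{RBG systems}
For $N=1$, an RBG link gives an RBG system by surgering $R$ and deleting $B\cup G$. Like the construction of \cite[Theorem 1.2]{MP}, ours is fully general.

\begin{proposition}\label{prop:general}
The knots of an RBG system of type $(r_1,\dots,r_N)$ satisfy $S^3_{r_j}(K_0)\cong S^3_{r_j}(K_j)$ for $1\le j\le N$. Conversely, any knots with this property come from an RBG system.
\end{proposition}

\begin{proof}
The manifolds $E_0(\rho_j)$ and $E_j(\gamma_j)$ are the same filling of $E$. For the converse, carry the surgery core of $S^3_{r_j}(K_j)$ to $S^3_{r_j}(K_0)$ and isotope it into the exterior of $K_0$. Make these $N$ curves disjoint and delete their neighborhoods.
\end{proof}

Each RBG system has surjections $\eps_j\colon H_1(E)\to H_1(E_j)=\Z$ with $\eps_j(m_j)=1$. We also write $\eps_j$ for the induced ring maps $\Z[H_1(E)]\to\Z[t^{\pm1}]$. Note that $\rho_j\neq m_0$ and $\gamma_j\ne m_j$, since $r_j\neq\infty$.

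\subsection{The standard system}\label{sec:standard}

\begin{lemma}\label{lem:standard}
Let $J$ be a knot and let $r_j=p_j/q_j$ be rational numbers in lowest terms. There is an RBG system of type $(r_1,\dots,r_N)$ with $K_0=\dots=K_N=J$, such that
\begin{enumerate}
\item $\eps_j(\gamma_j)=\pm p_j$, and $\eps_i(\gamma_j)=0$ for $i\neq j$;
\item $\eps_i(m_j)\neq0$ for all $0\le i,j\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the exterior of $J$, with boundary $T_0$ and meridian $m_0$, and let $\rho_j$ be the curve of slope $r_j$. For each $j\geq1$ choose a slope $s_j=a_j/b_j$ at distance one from $r_j$. There are infinitely many choices, so we may assume
\[
s_j\notin\{0,r_1,\dots,r_N\}.
\]
Take disjoint tori $S_1,\dots,S_N$ in $X$ parallel to $T_0$, and let $c_j\subset S_j$ be a curve of slope $s_j$. Set
\[
E=X\setminus\nu(c_1\cup\dots\cup c_N),
\]
and let $\gamma_j$ be the meridian of $c_j$ on $T_j=\del\nu(c_j)$. Then $E_0=X$.

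For $i\geq 1$, the torus $S_i$ splits $S^3_{r_i}(J)$ into a solid torus $W_i$ and a copy $X_i$ of $X$. The curve $c_i$ is a longitude of $W_i$, so it is isotopic to the surgery core. Hence its exterior $E_i$ is diffeomorphic to $X$ by a map taking $\gamma_i$ to the slope $r_i$. Let $m_i$ correspond to the meridian. This defines an RBG system with all knots equal to $J$, and (1) is immediate.

For (2), let $i\neq j$. In $E_i$ the torus $T_j$ is filled along a slope other than $m_j$. So $m_j$ is a nonzero multiple of the core of that filling, and it suffices to show that this core is nonzero in $H_1(E_i)$. If $i=0$, the core is $c_j$, whose class is $\pm a_j\neq0$.

If $i\ge1$, then $E_i$ is the union of $X_i$ and $W_i$ along a longitudinal annulus of $W_i$. It deformation retracts to $X_i$, and a generator of $H_1(W_i)$ maps to $\pm a_i\neq0$. There are three possibilities for the core. It may be a curve $c_j$ in $X_i$, with class $\pm a_j$. It may be the core of the filling of $T_0$, which generates $H_1(W_i)$. Finally, it may be a curve $c_j$ in $W_i$, which is nonzero in $H_1(W_i)$ because $s_j\neq r_i$.
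\end{proof}

\section{Brunnian modifications}\label{sec:brunnian}

Throughout this section $E$ is an RBG system and $\Lambda=\Z[H_1(E)]$.

\subsection{Cancelling links}

\begin{definition}
A compact connected $3$-manifold $E'$ with $\del E'=\del E$ is a \emph{Brunnian modification} of $E$ if
\begin{enumerate}
\item[(B1)] for each $0\leq j\leq N$, there is a diffeomorphism $E'(m_j)\cong E(m_j)$ that is the identity on the remaining boundary;
\item[(B2)] the maps from $H_1(\del E)$ to $H_1(E)$ and to $H_1(E')$ have the same kernel.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:brunnian}
A Brunnian modification of $E$, equipped with the same slopes, is an RBG system of the same type.
\end{lemma}

\begin{proof}
By (B1) we have $E'_j(m_j)\cong E_j(m_j)\cong S^3$, so $E'_j$ is a knot exterior with meridian $m_j$. By (B2), the longitudes of $E_j$ and $E'_j$ are the same curve on $T_j$. Thus every curve on $T_j$ keeps its slope.
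\end{proof}

We write $K'_j$ for the knots of $E'$. Call a $0$-framed null link $d_1\cup e_1\cup\dots\cup d_n\cup e_n\subset E$ \emph{cancelling} if, in each $E(m_j)$, the link $\bigcup e_a$ can be isotoped in the complement of $\bigcup d_a$ so that every $e_a$ becomes a small meridian of $d_a$.

\begin{lemma}\label{lem:cancelling}
Surgery on a cancelling link is a Brunnian modification. If the curves $d_a$ bound disjoint disks in $E_j$ for some $j$, then $K'_j$ is concordant to $K_j$. The disks are allowed to meet the curves $e_a$.
\end{lemma}

\begin{proof}
In $E(m_j)$, slam dunks remove all the pairs $(d_a,e_a)$, which gives (B1). They also show that the linking matrix is unimodular, so (B2) follows from (L4).

Now suppose the disks exist. Regard the $d_a$ as dotted circles and the $e_a$ as attaching circles of $2$-handles, and attach these handles to the top of $S^3\times I=E_j(m_j)\times I$. They miss $K_j\times I$, which becomes an annulus from $K_j$ to $K'_j$. If we forget the annulus, each $e_a$ can be isotoped to a meridian of $d_a$. The handles therefore cancel, and the ambient cobordism is $S^3\times I$.
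\end{proof}

\subsection{Commutator braids}
We now construct cancelling links with prescribed linking numbers. We use iterated commutators, as in the usual construction of Brunnian braids \cite{Stanford}. Put
\[
u=(1-m_0)(1-m_1)\cdots(1-m_N)\in\Lambda.
\]

\begin{proposition}\label{prop:braids}
Let $d_1\cup\dots\cup d_n$ be a $0$-framed null link in $E$, and let $f_a,h_a\in\Lambda$ for $1\le a\le n$. The link extends to a cancelling link with
\[
\lambda(e_a,e_a)=f_au+\overline{f_au},\qquad\lambda(e_a,d_a)=1+h_au,
\]
and $\lambda(e_a,e_b)=\lambda(e_a,d_b)=0$ for $a\neq b$.
\end{proposition}

\begin{proof}
Start by letting $e_a$ be a small $0$-framed meridian of $d_a$, with lifts chosen so that $\lambda(e_a,d_a)=1$. We explain how to change one $e_a$.

In a small ball around $e_a$, choose a cylinder $D\times I$ that meets the link in three vertical arcs: $\{z\}\times I$ and $\{z'\}\times I$ in $e_a$, and $\{z''\}\times I$ in $d_a$. On each $T_j$ take an annulus with core $m_j$, and thicken it slightly into $E$. Also thicken a collection of curves generating $H_1(E)$. Join all these solid tori to $\del D\times I$ by thin tubes. The result is an embedded product $F\times I$, where $F\supset D$ is a disk with holes, with the following properties:
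\begin{itemize}
\item $F\times I$ meets the link only in the three vertical arcs;
\item for each $j$ there is a hole of $F$ whose boundary, crossed with $I$, is the chosen annulus in $T_j$;
\item $\pi_1(F)$ surjects onto $H_1(E)$.
\end{itemize}
Let $F_j$ be $F$ with the $j$th hole capped off. The embedding extends to an embedding of $F_j\times I$ in $E(m_j)$. By using parallel annuli and general position, we can make these extended products disjoint for different $a$.

Let $\Pi=\pi_1(F\setminus\{z',z''\},z)$. Let $x_j\in\Pi$ be a loop around the $j$th hole representing $m_j$, and let $\zeta',\zeta''$ be loops in $D$ around $z',z''$. On the normal closure $\Pi_0$ of $\{\zeta',\zeta''\}$, the winding numbers about the lifts of $z'$ and $z''$ define a homomorphism
\[
\theta=(\theta',\theta'')\colon\Pi_0\to\Lambda\oplus\Lambda,\qquad
\theta(g\zeta'g^{-1})=([g],0),\quad\theta(g\zeta''g^{-1})=(0,[g]).
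\]
It is surjective, and $\theta(gwg^{-1})=[g]\,\theta(w)$. Choose $w_{-1}\in\Pi_0$ with $\theta(w_{-1})=(f_a,h_a)$, and define
\[
w_j=w_{j-1}\,x_j\,w_{j-1}^{-1}\,x_j^{-1}\qquad(0\le j\le N).
\]
Then $\theta(w_j)=(1-m_j)\,\theta(w_{j-1})$, so $\theta(w_N)=(f_au,h_au)$.

Replace the arc $\{z\}\times I$ of $e_a$ by the graph of a loop representing $w_N$, and give the new knot the framing $0$. If any one $x_j$ is set equal to $1$, then $w_j$ becomes trivial, and hence so does $w_N$. The new arc can therefore be straightened inside $F_j\times I$, without meeting the other two arcs. This shows that the link is cancelling.

Finally, write $w_N$ as a product of conjugates $g\zeta^{\pm1}g^{-1}$ with $\zeta\in\{\zeta',\zeta''\}$. The new link is obtained from the old one by a homotopy inside $F\times I$, with one crossing change for each factor, whose group element is $[g]$. Orient $\zeta'$ and $\zeta''$ so that they contribute with a plus sign in (L3). Since $f_au$ has augmentation zero, (L3) gives the stated values, and no other entry changes.
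\end{proof}

\subsection{Prescribing invariants}

\begin{proposition}\label{prop:invariants}
Let $J$ and $r_1,\dots,r_N$ be as in Theorem~\ref{thm:general}. For each of the conditions (a) and (b) of that theorem, there is an RBG system of type $(r_1,\dots,r_N)$ whose knots satisfy the condition, with $K_0$ concordant to $J$.
\end{proposition}

\begin{proof}
Let $E$ be the system of Lemma~\ref{lem:standard}, and put
\[
u_j=\eps_j(u)=\prod_{k=0}^N\bigl(1-t^{\eps_j(m_k)}\bigr).
\]
By part (2) of that lemma, $u_j\neq0$.

\medskip
(a) Fix $j\geq1$, a point $\omega\in\Omega$ and a sign $\eta=\pm1$. We design a pair $(d,e)$ that changes $\sigma_\omega(K_j)$ by $2\eta$, and changes no other value $\sigma_{\omega'}(K_i)$ with $\omega'\in\Omega$.

Push a curve of slope $\gamma_j$ off $T_j$, and let $d$ be its Whitehead double, untwisted with respect to the framing given by $T_j$. Changing a crossing of the clasp turns $d$ into a small unknot, and the group element of this crossing change is $\gamma_j^{\pm1}$. By (L3), we can choose the sign of the clasp so that
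\[
\lambda(d,d)=\eta\,(2-\gamma_j-\gamma_j^{-1}).
\]

The real numbers $\omega'+\overline{\omega'}$, for $\omega'\in\Omega$, are distinct. Hence there is an integer polynomial $\varphi$ in $t+t^{-1}$ that is positive at $\omega$ and negative on the rest of $\Omega$. Set
\[
\alpha=(1-t^{p_j})(1-t^{-p_j}),\qquad\beta=2\varphi\,u_j\bar u_j.
\]
Since $p_j\neq0$ and $u_j\neq0$, both $\alpha$ and $u_j\bar u_j$ are positive on $\Omega$. After multiplying $\varphi$ by a large integer, we have $\alpha\beta>1$ at $\omega$ and $\alpha\beta<0$ on the rest of $\Omega$.

Choose $f\in\Lambda$ with $\eps_j(f)=\eta\varphi\bar u_j$, and let $e$ be given by Proposition~\ref{prop:braids} with this $f$ and with $h=0$. By (L2) and Lemma~\ref{lem:standard}(1), the equivariant linking matrix of $d\cup e$ is
\[
\begin{pmatrix}\eta\alpha&1\\1&\eta\beta\end{pmatrix}\text{ in }E_j,
\qquad
\begin{pmatrix}0&1\\1&*\end{pmatrix}\text{ in }E_i\text{ for }i\neq j.
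\]
The first matrix has determinant $\alpha\beta-1$. Its signature is therefore $2\eta$ at $\omega$, and is zero at $t=1$ and on the rest of $\Omega$. The second matrix has signature zero everywhere on the circle.

For each $j$ and $\omega$, take $|n_j(\omega)-\sigma_\omega(J)|/2$ such curves $d$, with $\eta$ the sign of $n_j(\omega)-\sigma_\omega(J)$. Place them in disjoint solid tori around parallel copies of the $\gamma_j$. Each is null-homotopic in its own solid torus, so distinct curves have $\lambda(d,d')=0$. Apply Proposition~\ref{prop:braids} to all of them at once. The resulting cancelling link has a block diagonal matrix with the blocks above, so Lemma~\ref{lem:surgery} gives the required signatures.

In $E_0$, the copies of the $\gamma_j$ bound disjoint disks, which induce the same framings as the tori $T_j$. Hence their untwisted doubles also bound disjoint disks. By Lemma~\ref{lem:cancelling}, $K'_0$ is concordant to $J$.

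\medskip
(b) Let $d$ be a single small unknot, and apply Proposition~\ref{prop:braids} with
\[
f=0,\qquad h=\sum_{j=1}^N\bigl(1-\gamma_j^{k_j}\bigr)
\]
for positive integers $k_j$. Since $d$ bounds a disk in every $E_j$, all the $K'_j$ are concordant to $J$. Lemma~\ref{lem:surgery} gives $\Delta_{K'_0}\doteq\Delta_J$ and, for $j\ge1$,
\[
\Delta_{K'_j}\doteq\Delta_J\cdot v_j\bar v_j,\qquad v_j=1+(1-t^{\pm p_jk_j})\,u_j.
\]
The polynomial $u_j$ is nonzero and vanishes at $t=1$, so it has at least two terms. Thus the span of $v_j$ tends to infinity with $k_j$, and we can choose the $k_j$ one at a time to make all the degrees distinct.
\end{proof}

\section{Hyperbolic RBG systems}\label{sec:hyperbolic}

Myers \cite{Myers83} showed that every knot is concordant to a hyperbolic one. We need to achieve this for all the knots of a system at the same time.

\begin{proposition}\label{prop:hyperbolic}
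Every RBG system $E$ has a Brunnian modification $E'$ such that all the knots $K'_j$ and all the manifolds $S^3_{r_j}(K'_0)$ are hyperbolic. Moreover, each $K'_j$ is concordant to $K_j$ and has the same Alexander polynomial.
\end{proposition}

\subsection{Excellent manifolds}
A compact connected orientable $3$-manifold with nonempty boundary, other than a ball, is \emph{excellent} if it is irreducible, its boundary is incompressible, and every incompressible annulus or torus in it is boundary parallel. We quote two existence theorems.

\begin{theorem}[{Myers \cite[Theorem 1.1]{Myers93}}]\label{thm:myers}
Let $M$ be a compact connected orientable $3$-manifold with no spheres in its boundary. Every nonempty compact proper $1$-submanifold of $M$ is homotopic rel boundary to one with excellent exterior.
\end{theorem}

The second is the case of trivial tangles in Kawauchi's theorem on almost identical imitations.

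\begin{theorem}[{Kawauchi \cite[Theorem 1.1]{Kawauchi89}}]\label{thm:kawauchi}
Let $\tau\subset B^3$ be a trivial tangle with at least two strands. There is a tangle $\tau^*$ with excellent exterior, whose strands have the same endpoints as those of $\tau$, with the following property. If any strand of $\tau$ and the corresponding strand of $\tau^*$ are deleted, the remaining tangles are related by a diffeomorphism of $B^3$ fixing the boundary.
\end{theorem}

We also need a variant of Myers's gluing lemma that allows Dehn fillings.

\begin{lemma}\label{lem:gluing}
Let $M=G\cup_PG'$, where $G$ and $G'$ are excellent manifolds with connected boundary, and $P=\del G\cap\del G'$ is a connected surface. Suppose that $\del M$ consists of at least two tori, each the union of an annulus in $\del G$ and an annulus in $\del G'$. Fill some but not all of these tori, along slopes different from those of $\del P$. Then the resulting manifold $\widehat M$ is hyperbolic.
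\end{lemma}

\begin{proof}
Since $P$ is connected, the annuli that make up $\del G\setminus P$ are essential and pairwise non-isotopic in $\del G$, and $\del G$ has genus at least two. The same holds for $G'$. Call one of these annuli \emph{open} if its torus is not filled.

Let $\widehat G$ be the union of $G$ with the filling solid tori, and let $\widehat P=\widehat G\cap G'$. A solid torus attached to $G$ along a longitudinal annulus does not change $G$, so we absorb it. Let $\mathcal A$ be the union of the annuli along which the other solid tori are attached. Each of these winds at least twice around its solid torus. Thus $\mathcal A$ is incompressible on both sides, and $\widehat G$ is irreducible.

Suppose $\del\widehat G$ has a compressing disk, and choose one meeting $\mathcal A$ minimally. The intersection then consists of spanning arcs of $\mathcal A$. An outermost arc would cut off a disk, in $G$ or in a solid torus, whose boundary crosses a core of $\mathcal A$ exactly once. This is impossible in $G$, which has incompressible boundary. It is impossible in a solid torus, where the winding number is at least two. So the disk misses $\mathcal A$. Its boundary then bounds a disk in $\del G$ or in the boundary of a solid torus. That disk cannot contain a component of $\mathcal A$, so it lies in $\del\widehat G$, a contradiction.

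It follows that $\widehat P$ is incompressible on both sides. Hence $\widehat M$ is irreducible, and a pushoff of $\del G'$ is a closed incompressible surface of genus at least two. A Seifert fibered space with nonempty boundary contains no such surface. By Thurston's hyperbolization theorem \cite{Thurston}, it remains to show that any incompressible torus $\Theta\subset\widehat M$ is boundary parallel.

Isotope $\Theta$ to meet $\widehat P$ minimally. It cannot lie in $G'$, so $\Theta\cap G'$ consists of incompressible annuli. Each is parallel to an annulus in $\del G'$, which by minimality contains an open annulus. We may thus assume that the curves of $\Theta\cap\widehat P$ lie in a collar of $\del\widehat P$, away from $\mathcal A$.

Now minimize $\Theta\cap\mathcal A$, which then consists of core circles. Every annulus of $\Theta\cap G$ is boundary parallel, so its two ends are isotopic in $\del G$. If one end lies on a component of $\mathcal A$, then the annulus is parallel into that component, contrary to minimality. So $\Theta$ misses $\mathcal A$. It cannot lie in $G$ or in a solid torus. Therefore it is a union of annuli in $G$ and in $G'$, each parallel to an open annulus. These annuli are nested on both sides. As $\Theta$ is connected, there is just one on each side, and $\Theta$ is parallel to a component of $\del\widehat M$.
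\end{proof}

\subsection{Proof of Proposition~\ref{prop:hyperbolic}}
Let $E^+=E\mathbin{\#}(S^1\times S^2)$. In the new summand, let $S$ be a sphere $\{pt\}\times S^2$ and let $e_0=S^1\times\{pt\}$. We will replace $e_0$ by a more complicated knot $e$, and obtain $E'$ by an integer surgery on $e$.

\smallskip
\emph{The knot $e$.} Let $B_0$ be a short segment of $\nu(e_0)$ missing $S$. Choose disjoint arcs $\beta_0,\dots,\beta_N$ in $E^+\setminus\nu(e_0)$, missing $S$, with $\beta_j$ running from $\del B_0$ to a curve of slope $m_j$ on $T_j$. By Theorem~\ref{thm:myers}, we can homotope them rel endpoints so that their exterior is excellent.

Let $H$ be the union of $B_0$, neighborhoods of the $\beta_j$, and thin collars of annuli around the curves $m_j$. As before, $H=F\times I$, where now $F$ is a disk with $N+1$ holes, and $e_0$ meets $H$ in one vertical arc. The manifold
\[
G=E^+\setminus(H\cup\nu(e_0))
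\]
is diffeomorphic to the exterior of the arcs, so it is excellent.

Plugging all the holes of $H$ gives an abstract ball. The cores of the plugs, together with $e_0\cap H$, form a trivial tangle $\tau$ in it. Let $\tau^*$ be given by Theorem~\ref{thm:kawauchi}. After a diffeomorphism fixing the boundary, $\tau^*$ consists of the cores of the plugs and one further arc, which lies in $H$ if the plugs are thin. Define $e$ by replacing $e_0\cap H$ with this arc. Then $G'=H\setminus\nu(e)$ is excellent.

\smallskip
\emph{Property (B1).} Let $H_j\subset E^+(m_j)$ be $H$ with the $j$th hole plugged. Theorem~\ref{thm:kawauchi} provides a diffeomorphism of the ball, fixing its boundary, that preserves the cores of the other plugs and takes $e\cap H$ to $e_0\cap H$. It preserves linking numbers, and hence the framings of those cores. We may therefore take it to be the identity on their plugs. It then restricts to a diffeomorphism of the handlebody $H_j$ fixing the boundary, and any such map is isotopic to the identity rel boundary. Thus
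\begin{equation}\label{eq:isotopic}
e\text{ is isotopic to }e_0\text{ in }E^+(m_j),\text{ for every }j.
\end{equation}
Any integer surgery on $e_0$ removes the $S^1\times S^2$ summand. So any integer surgery on $e$ gives a manifold $E'$ satisfying (B1).

\smallskip
\emph{Homology and concordance.} Let $W$ be the cobordism rel boundary from $E$ to $E'$ obtained by attaching a $1$-handle with belt sphere $S$, and then a $2$-handle along $e$. The $\beta_j$ are homotopic rel endpoints to arcs missing $S$. Hence $e$ is homotopic to a loop that crosses $S$ once, and the inclusion $E\to W$ is a homotopy equivalence. By duality $W$ is a homology cobordism, which gives (B2).

The same two handles give a cobordism $W_j$ from $E_j$ to $E'_j$, and $E_j\to W_j$ is again a homotopy equivalence. By duality $H_*(W_j,E'_j;\Z[t^{\pm1}])=0$, so $K_j$ and $K'_j$ have the same Alexander module. Gluing $\nu(K_j)\times I$ to $W_j$ gives a cobordism from $S^3$ to $S^3$ containing an annulus from $K_j$ to $K'_j$. By \eqref{eq:isotopic} its two handles cancel, so the annulus is a concordance.

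\smallskip
\emph{Hyperbolicity.} We have $E^+\setminus\nu(e)=G\cup_PG'$. Here $P$ is $\del H$ with the $N+1$ annuli around the holes and two disks removed, so $P$ is connected. Each of the tori $T_0,\dots,T_N,\del\nu(e)$ is split into two annuli as in Lemma~\ref{lem:gluing}, and $\del P$ has slope $m_j$ on $T_j$.

The fillings that define $E_j$ and $E_0(\rho_j)$ use none of the slopes $m_k$. Performing them on $E^+\setminus\nu(e)$, and leaving $\del\nu(e)$ open, therefore gives finitely many hyperbolic manifolds. By Thurston's Dehn surgery theorem \cite{Thurston}, all of them remain hyperbolic after $n$-surgery on $e$, for all but finitely many integers $n$. Any such $n$ gives the required $E'$. \qed

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Proposition~\ref{prop:hyperbolic} to the appropriate system from Proposition~\ref{prop:invariants}. This preserves Alexander polynomials and concordance classes, and hence also the signatures on $\Omega$. By Lemma~\ref{lem:brunnian} and Proposition~\ref{prop:general}, the resulting knots have the required common surgeries.
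\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:nonchar}]
Use Theorem~\ref{thm:general}(a) with $J$ the unknot, $r_1=\dots=r_N=r$, a set $\Omega=\{\omega_1,\dots,\omega_N\}$ of $N$ points, and $n_j(\omega_i)=2g\,\delta_{ij}$. Then $K_0$ is slice. The homomorphisms $\sigma_{\omega_i}$ show that $K_1,\dots,K_N$ are linearly independent, and that each has topological slice genus at least $g$. This proves the theorem.

For the corollary, use Theorem~\ref{thm:general}(b) with $J$ in the given class and $\{r_1,\dots,r_N\}=S$, and take the knot $K_0$.
\end{proof}

\section{Relation to earlier constructions}\label{sec:other}

\subsection{RBG links}
Hayden, Piccirillo and Wakelin \cite{HPW} start from an RBG link made of the unknot, its surgery dual and its double dual. The system of Section~\ref{sec:standard} plays the same role here, and the emphasis on dual knots is theirs. They then band one component to an iterated Whitehead double of a meridian of another. In our terms this is a Brunnian modification with $N=1$. The commutators of Proposition~\ref{prop:braids} take the place of this step. They work for every $N$, and they make the abelian invariants computable. The concordance statement in Lemma~\ref{lem:cancelling} is modeled on the criteria in \cite{Piccirillo,MP} for an RBG link to produce ribbon knots.

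\subsection{Imitations}
Filling an RBG system along all the $m_j$ gives a closed $3$-manifold containing an $(N+1)$-component link. A Brunnian modification leaves every proper sublink unchanged. This is the principle behind Kawauchi's almost identical imitations \cite{Kawauchi89}, which he applied to Dehn surgery in \cite{Kawauchi96}, and it is why his tangles fit into Section~\ref{sec:hyperbolic}. Imitations preserve Alexander modules, however, so they cannot produce the changes made in Section~\ref{sec:brunnian}.

\end{document}
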